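\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: \textit{#2}\smallskip}

\begin{document}

\title[Dual ground states by direct maximization]
{Dual ground states of a nonlinear Helmholtz system by direct maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mandel and Scheider that the system
\[
\begin{cases}
-\Delta u-\mu u=a(x)\big(|u|^{\frac p2}+b(x)|v|^{\frac p2}\big)|u|^{\frac p2-2}u,\\
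-\Delta v-\nu v=a(x)\big(|v|^{\frac p2}+b(x)|u|^{\frac p2}\big)|v|^{\frac p2-2}v
\end{cases}
\]
on $\R^N$, with periodic coefficients and $\frac{2(N+1)}{N-1}<p<2^*$, has a dual ground state.
All compactness comes from approximating the resolvent, in operator norm, by convolutions with
compactly supported continuous kernels. No Palais--Smale sequences are needed. We also reprove
their criteria for both components to be nonzero, one of them under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this note is the existence of real-valued strong solutions of
\begin{equation}\label{system}
\begin{cases}
-\Delta u-\mu u=a(x)\big(|u|^{\frac p2}+b(x)|v|^{\frac p2}\big)|u|^{\frac p2-2}u&\text{on }\R^N,\\
-\Delta v-\nu v=a(x)\big(|v|^{\frac p2}+b(x)|u|^{\frac p2}\big)|v|^{\frac p2-2}v&\text{on }\R^N,\\
u,v\in L^p(\R^N).
\end{cases}
\end{equation}
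We call a nonzero pair \emph{semitrivial} if one of its components vanishes identically, and
\emph{fully nontrivial} otherwise.

\medskip

For a single equation with a periodic coefficient, solutions were found by Ev\'equoz and
Weth~\cite{EW} for $N\ge3$ and by Ev\'equoz~\cite{E} for $N=2$. They construct a Palais--Smale
sequence for a dual functional, translate it by means of a nonvanishing theorem, and prove that
it converges locally in norm. The nonvanishing theorem is the hard part; it rests on a
frequency decomposition of the resolvent and on Fourier restriction estimates. Mandel and
Scheider~\cite{MS} carried this scheme over to~\eqref{system}, quoting the nonvanishing theorem
and the compactness and regularity lemmas of~\cite{E,EW}. Nonvanishing theorems or
Palais--Smale sequences also underlie later work such as~\cite{EY,QYZ,WY}.

We use none of these tools. From the theory of the Helmholtz operator we need only the
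asymptotics of its fundamental solution and the $L^{q'}$--$L^q$ bound that is already required
to define the dual functional. The argument has two ingredients. First, this bound and the
decay of the kernel imply that the resolvent is a norm limit of convolutions with kernels in
$C_c(\R^N)$. For such kernels, nonvanishing and local compactness are elementary. Second, if a
maximizing sequence for the quadratic form of the resolvent has a nonzero weak limit, then this
limit is a maximizer. To see this one cuts the sequence along a large sphere. Neither pointwise
convergence nor an approximate Euler--Lagrange equation is involved.

Several ideas come from elsewhere. The dual formulation and the description of the mountain
pass level by a quotient are those of~\cite{MS}, and Section~4 streamlines the energy
comparisons made there. Sadov~\cite{S}, extending joint work with Kalachev~\cite{KS}, showed
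that a convolution operator attains its norm if it can be approximated as above, and our
Lemma~\ref{compact}\,(a) is essentially a lemma of theirs. His theorem does not apply here,
since we maximize an indefinite quadratic form and our norm depends on $x$. The interpolation
in Lemma~\ref{approx} is in the spirit of Tomas~\cite{T}, its modulation argument is classical
in multiplier theory, and a related tail estimate for a frequency-localized part of the kernel
is~\cite[Proposition~3.3]{EW}. Strict subadditivity is used as by Lions~\cite{L}.

\medskip

Let $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Our standing assumptions are
those of~\cite{MS}:
\begin{equation}\label{ass}
\begin{gathered}
N\ge2,\qquad \mu,\nu>0,\qquad \tfrac{2(N+1)}{N-1}<p<2^*,\\
a,b\in L^\infty(\R^N)\text{ are $\Z^N$-periodic},\qquad a_->0,\qquad 0\le b\le p-1.
\end{gathered}
\end{equation}
Here $a_\pm,b_\pm$ are the essential suprema and infima. After a change on a null set, the
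corresponding bounds hold everywhere. The right-hand side of~\eqref{system} is
$\nabla f(x,u,v)$, where gradients never involve $x$ and
\[
f(x,s,t):=\frac{a(x)}p\Big(|s|^p+2b(x)|st|^{\frac p2}+|t|^p\Big).
\]
Let $h(x,\zeta):=\sup_{z\in\R^2}(z\cdot\zeta-f(x,z))$ be the Legendre transform of
$f(x,\cdot)$, and let $\Psi_\lambda$ be the real part of the outgoing fundamental solution of
$-\Delta-\lambda$. For $w=(w_1,w_2)\in X:=L^{p'}(\R^N;\R^2)$ put
\[
Kw:=(\Psi_\mu*w_1,\Psi_\nu*w_2),\qquad
J_{\mu\nu}(w):=\int_{\R^N}h(x,w)\dx-\frac12\int_{\R^N}w\cdot Kw\dx.
\]
A \emph{dual ground state} is a critical point of $J_{\mu\nu}$ at the mountain pass level
\[
c_{\mu\nu}:=\inf\Big\{\max_{[0,1]}J_{\mu\nu}\circ\gamma:\
\gamma\in C([0,1],X),\ \gamma(0)=0,\ J_{\mu\nu}(\gamma(1))<0\Big\}.
\]

\begin{thm}[Existence]\label{T1}
Under the assumptions~\eqref{ass}, $c_{\mu\nu}>0$ and $J_{\mu\nu}$ has a dual ground state
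$w\ne0$. The pair $(u,v):=\nabla h(\cdot,w)$ is a strong solution of~\eqref{system}, and
$u,v\in W^{2,q}(\R^N)\cap C^{1,\alpha}(\R^N)$ for all $q\in[p,\infty)$ and $\alpha\in(0,1)$.
\end{thm}

We will see that $(u,v)$ is fully nontrivial exactly when $w$ is. The next results address
whether this happens. Set $b_*:=2^{\frac{p-2}2}-1$.

\begin{thm}\label{T2}
Assume~\eqref{ass}. All dual ground states are fully nontrivial in each of the following cases:
\begin{itemize}
\item[(a)] $p<4$ and $b_->0$;
\item[(b)] $p\ge4$, $b_->b_*$ and $|\sqrt{\mu/\nu}-1|<\delta$, where $\delta>0$ depends only
on $N,p,a_\pm,b_-$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
If~\eqref{ass} holds, $p\ge4$ and $b_+<b_*$, then all dual ground states are semitrivial.
\end{thm}

\begin{cor}\label{C1}
Assume~\eqref{ass}, and let $\mu=\nu$ and $b$ be constant.
\begin{itemize}
\item[(a)] A fully nontrivial dual ground state exists if and only if either $p<4$ and $b>0$,
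or $p\ge4$ and $b\ge b_*$.
\item[(b)] A semitrivial dual ground state exists if and only if either $p<4$ and $b=0$, or
$p\ge4$ and $b\le b_*$.
\end{itemize}
\end{cor}

These are Theorems~1--3 and Corollary~1 of~\cite{MS}, with two improvements. There,
Theorem~\ref{T2}\,(b) requires $b_->\frac{a_+}{a_-}2^{\frac{p-2}2}-1$, and
Corollary~\ref{C1} requires constant $a$. Thus the threshold $b_*$, familiar from cooperative
Schr\"odinger systems~\cite{M}, is the correct one for every periodic $a$ when $\mu=\nu$.

\section{The resolvent, the Legendre transform and the dual norm}

Let $k$ be a locally integrable kernel and $2\le q\le\infty$. We write $[k]_q$ for the
$L^{q'}\to L^q$ norm of $g\mapsto k*g$, defined on bounded, compactly supported, complex-valued
functions and extended by density when this norm is finite. Young's inequality says that
\begin{equation}\label{young}
[k]_q\le\norm{k}_{q/2}.
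\end{equation}
The Helmholtz kernels are given by
\[
\Psi_1(x)=\operatorname{Re}\Big(\tfrac{\mathrm i}4(2\pi|x|)^{\frac{2-N}2}
H^{(1)}_{\frac{N-2}2}(|x|)\Big),\qquad
\Psi_\lambda(x)=\lambda^{\frac{N-2}2}\Psi_1(\sqrt\lambda\,x).
\]
We quote two standard facts about them.
\begin{itemize}
\item[(R1)] $\Psi_\lambda$ is an even fundamental solution of $-\Delta-\lambda$. It is
continuous away from $0$ and tends to $0$ at infinity. As $x\to0$, it is asymptotic to a
positive multiple of $|x|^{2-N}$ if $N\ge3$, and of $\log\frac1{|x|}$ if $N=2$.
See~\cite[Section~2]{EW} and~\cite{E}.
\item[(R2)] $[\Psi_\lambda]_q<\infty$ whenever $\frac{2(N+1)}{N-1}<q<2^*$. This is the
resolvent estimate of Kenig, Ruiz and Sogge~\cite[Theorem~2.3]{KRS}; see
also~\cite[Theorem~6]{G} and, for $N=2$,~\cite[Theorem~2.1]{E}.
\end{itemize}
Hence $K:X\to L^p(\R^N;\R^2)$ is bounded and symmetric, and by density
$(-\Delta-\lambda)(\Psi_\lambda*g)=g$ in $\mathcal S'$ for $g\in L^{p'}$. Moreover,
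$\Psi_\lambda\in L^{p/2}_{\mathrm{loc}}$ because $p<2^*$. We abbreviate
\[
Q_\lambda(g):=\int_{\R^N}g\,\Psi_\lambda*g\dx,\qquad Q(w):=Q_\mu(w_1)+Q_\nu(w_2).
\]
Since $\Psi_\lambda>0$ near $0$, we have $Q_\lambda(g)>0$ for every bounded $g\ge0$, $g\ne0$,
supported in a sufficiently small ball.

\medskip

The following fact from~\cite{MS} receives a short proof in the appendix.

\begin{prop}\label{convex}
For each $x$, the function $f(x,\cdot)$ is $C^1$ and strictly convex.
\end{prop}

The Legendre transform of a strictly convex, superlinear $C^1$ function on $\R^2$ is again of
this kind, and the two gradients are mutually inverse~\cite[Theorems~26.5, 26.6]{R}. So
$\nabla h(x,\cdot)=(\nabla f(x,\cdot))^{-1}$. Maximizing along rays in the definition of $h$
gives
\begin{equation}\label{dual}
\big(p'h(x,\zeta)\big)^{1/p'}=\sup_{z\ne0}\frac{|z\cdot\zeta|}{(pf(x,z))^{1/p}}.
\end{equation}
Thus $h(x,\cdot)$ is even, homogeneous of degree $p'$, and comparable to $|\zeta|^{p'}$
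uniformly in $x$. For $z=\nabla h(x,\zeta)$, Euler's identity $z\cdot\zeta=pf(x,z)$ yields
$|z|\le C|\zeta|^{p'-1}$. It follows that
\[
\norm{w}:=\Big(p'\int_{\R^N}h(x,w)\dx\Big)^{1/p'}
\]
is an equivalent norm on $X$, invariant under integer translations, and that
$J_{\mu\nu}=\frac1{p'}\norm{\cdot}^{p'}-\frac12Q$ is of class $C^1$. Its critical points are the
solutions of $\nabla h(\cdot,w)=Kw$. Finally, let
\[
\Lambda:=\sup_{w\ne0}\frac{Q(w)}{\norm{w}^2}\in(0,\infty),
\]
and call $w\ne0$ \emph{extremal} if $Q(w)=\Lambda\norm{w}^2$.

\section{Proof of Theorem~\ref{T1}}

In the two lemmas below, $\Psi=\Psi_\lambda$ for some $\lambda>0$.

\begin{lem}[Approximation]\label{approx}
For every $\eps>0$ there is a real $k\in C_c(\R^N)$ with $[\Psi-k]_p<\eps$.
\end{lem}

\begin{proof}
Fix $q\in\big(\frac{2(N+1)}{N-1},p\big)$ and $\chi\in C_c^\infty(\R^N;[0,1])$ with $\chi=1$ on
the unit ball. Write $\chi=\int\rho(\xi)e_\xi\,\mathrm d\xi$, where
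$e_\xi(x)=e^{\mathrm ix\cdot\xi}$ and $\rho\in L^1$, and let $\chi_R=\chi(\cdot/R)$. The identity
$(e_\xi\Psi)*g=e_\xi\big(\Psi*(e_{-\xi}g)\big)$ shows that $[e_\xi\Psi]_q=[\Psi]_q$. By
Minkowski's inequality, $[\chi_R\Psi]_q\le\norm\rho_1[\Psi]_q$ for every $R$. So the tail
$T_R:=(1-\chi_R)\Psi$ satisfies
\[
[T_R]_q\le(1+\norm\rho_1)[\Psi]_q,\qquad [T_R]_\infty\le\sup_{|x|\ge R}|\Psi(x)|.
\]
By (R1), (R2) and the Riesz--Thorin theorem,
$[T_R]_p\le[T_R]_q^{q/p}[T_R]_\infty^{1-q/p}\to0$ as $R\to\infty$. The remaining part
$\chi_R\Psi$ lies in $L^{p/2}$, where $C_c(\R^N)$ is dense, and~\eqref{young} completes the
proof.
\end{proof}

\begin{lem}[Compactness]\label{compact}
Let $(g_n)$ be bounded in $L^{p'}(\R^N)$.
\begin{itemize}
\item[(a)] If $g_n\rightharpoonup g$, then $\Psi*g_n\to\Psi*g$ in $L^p(B)$ for every ball $B$.
\item[(b)] If $\liminf\norm{\Psi*g_n}_p>0$, then there are $y_n\in\Z^N$ such that a
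subsequence of $g_n(\cdot+y_n)$ has a nonzero weak limit.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{approx}, it suffices to prove both claims with $\Psi$ replaced by
$k\in C_c(\R^N)$. In (a), $k*g_n\to k*g$ pointwise and boundedly, so dominated convergence
applies. In (b), the estimate
\[
\norm{k*g_n}_p^p\le\norm{k*g_n}_\infty^{p-p'}\big(\norm k_1\norm{g_n}_{p'}\big)^{p'}
\]
provides $c>0$ and points $x_n$ with $|k*g_n(x_n)|\ge c$ for large $n$. Write $x_n=y_n+z_n$
with $y_n\in\Z^N$ and $z_n\in[0,1]^N$. Along a subsequence, $z_n\to z$ and
$g_n(\cdot+y_n)\rightharpoonup g$. Since $k(z_n-\cdot)\to k(z-\cdot)$ in $L^p$, we obtain
$|k*g(z)|\ge c$. Hence $g\ne0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Choose $w_n\in X$ with $\norm{w_n}=1$ and $Q(w_n)\to\Lambda$.

\step{1}{We may assume that $w_n\rightharpoonup w\ne0$.}

H\"older's inequality gives $\liminf\norm{Kw_n}_p>0$. Along a subsequence,
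Lemma~\ref{compact}\,(b) therefore applies to one of the two components. Integer translations
change neither $\norm{w_n}$ nor $Q(w_n)$, so the claim follows.

\step{2}{The limit $w$ is extremal.}

Let $m:=\norm w^{p'}\in(0,1]$, and let $B$ be a ball. By the symmetry of $K$,
\[
Q(w_n)-Q(\one_{B^c}w_n)=\int_Bw_n\cdot K(w_n+\one_{B^c}w_n)\dx,
\]
and by Lemma~\ref{compact}\,(a) this converges to $Q(w)-Q(\one_{B^c}w)$. On the other hand,
\[
Q(\one_{B^c}w_n)\le\Lambda\norm{\one_{B^c}w_n}^2
=\Lambda\big(1-\norm{\one_Bw_n}^{p'}\big)^{2/p'}.
\]
Since $\norm{\one_Bw}\le\liminf\norm{\one_Bw_n}$, we conclude that
\[
\Lambda\le Q(w)-Q(\one_{B^c}w)+\Lambda\big(1-\norm{\one_Bw}^{p'}\big)^{2/p'}.
\]
Letting $B$ increase to $\R^N$ gives
\[
\Lambda\le Q(w)+\Lambda(1-m)^{2/p'}\le\Lambda\big(m^{2/p'}+(1-m)^{2/p'}\big).
\]
As $2/p'>1$ and $m>0$, this forces $m=1$ and $Q(w)=\Lambda$.

\step{3}{The dual ground states are exactly the extremals of norm $\tau:=\Lambda^{-1/(2-p')}$.}

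The function $\phi(r):=\frac1{p'}r^{p'}-\frac\Lambda2r^2$ increases on $[0,\tau]$ and then
decreases to $-\infty$. For all $w\ne0$ we have
\begin{equation}\label{lower}
J_{\mu\nu}(w)\ge\phi(\norm w),\quad\text{with equality if and only if $w$ is extremal.}
\end{equation}
A path from $0$ to a point where $J_{\mu\nu}<0$ must therefore cross the sphere of radius
$\tau$, so $c_{\mu\nu}\ge\phi(\tau)$. The ray through an extremal gives the opposite
inequality. Thus
\[
c_{\mu\nu}=\phi(\tau)=\big(\tfrac1{p'}-\tfrac12\big)\tau^{p'}>0.
\]
An extremal $w$ of norm $\tau$ lies on this level. By~\eqref{lower} it minimizes
$J_{\mu\nu}-\phi(\norm\cdot)$, which is $C^1$ away from $0$. Since $\phi'(\tau)=0$, it is a
critical point of $J_{\mu\nu}$. Conversely, a dual ground state $w$ satisfies
$\norm w^{p'}=Q(w)$, so $c_{\mu\nu}=(\frac1{p'}-\frac12)\norm w^{p'}$. Hence $\norm w=\tau$ and
equality holds in~\eqref{lower}.

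\step{4}{Regularity.}

By Steps~2 and~3 there is a dual ground state $w$. The pair $U=(u,v):=\nabla h(\cdot,w)$
satisfies $U=Kw\in L^p$ and $w=\nabla f(\cdot,U)$, so it solves~\eqref{system} in
$\mathcal S'$. In particular, $u=0$ if and only if $w_1=0$, and likewise for $v$ and $w_2$.
We write the system as
\begin{equation}\label{boot}
(1-\Delta)U=\big((1+\mu)u,(1+\nu)v\big)+w,\qquad |w|\le C|U|^{p-1}.
\end{equation}
Recall that, for $1<s<\infty$, the operator $(1-\Delta)^{-1}$ maps $L^s$ into
$W^{2,s}$~\cite[Chapter~V]{St}, and that $W^{2,s}\subset L^r$ if $s\le r<\infty$ and
$\frac1s-\frac1r\le\frac2N$.

Let $\sigma:=\frac2N-\frac{p-2}p$, which is positive because $p<2^*$. If $U\in L^q$ with
$p\le q<\infty$, then~\eqref{boot} gives $U\in W^{2,q}+W^{2,q/(p-1)}$. Since
$\frac{p-1}q-\frac2N\le\frac1q-\sigma$, it follows that $U\in L^r$ for all $r\in[q,\infty)$ with
$\frac1r\ge\frac1q-\sigma$. After finitely many repetitions, $U\in L^q$ for every
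$q\in[p,\infty)$. The same is then true of $w$, and~\eqref{boot} yields $U\in W^{2,q}$ for
these $q$. Morrey's embedding gives $U\in C^{1,\alpha}$ for all $\alpha\in(0,1)$.
\end{proof}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}

By Step~3, we only have to decide which extremals are semitrivial. For $g\in L^{p'}$ let
$\norm g_a:=\norm{a^{-1/p}g}_{p'}$. The supremum defining $h(x,\zeta)$ may be restricted to
$z=(s,0)$ if $\zeta_2=0$. By convexity and symmetry, it may be restricted to $z=(s,s)$ if
$\zeta_1=\zeta_2$. Evaluating it gives
\[
p'h(x,r,0)=a^{1-p'}|r|^{p'},\qquad p'h(x,r,r)=2\big(a(1+b)\big)^{1-p'}|r|^{p'}.
\]
Consequently,
\begin{equation}\label{norms}
\norm{(g,0)}=\norm{(0,g)}=\norm g_a,\qquad
\norm{(g,g)}^2\le2\theta\norm g_a^2,\qquad
\theta:=\Big(\frac{1+b_*}{1+b_-}\Big)^{2/p}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
Suppose that there is a semitrivial extremal. The two components play symmetric roles, so we
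may take it to be $(g,0)$ with $\norm g_a=1$ and $Q_\mu(g)=\Lambda$.

\smallskip
(a) Let $g_0:=\one_B\min\{|g|,1\}$, where $B$ is a small ball on which $g$ does not vanish
almost everywhere. Then $Q_\nu(g_0)>0$. Put $\beta:=\min\{1,b_-\}$ and $r:=\frac p{p-2}>2$. We
have $pf(x,s,t)\ge a(|s|^{p/2}+\beta|t|^{p/2})^2$. Hence H\"older's inequality with exponents
$\frac p2$ and $r$ gives, for $\eta>0$,
\[
|s|+\eta|t|\le a^{-1/p}\big(pf(x,s,t)\big)^{1/p}(1+C\eta^r)^{1/r},\qquad C=\beta^{-2r/p}.
\]
Since $|g_0|\le|g|$, formula~\eqref{dual} now shows that
$\norm{(g,\eta g_0)}\le(1+C\eta^r)^{1/r}$. Therefore
\[
\Lambda+\eta^2Q_\nu(g_0)=Q(g,\eta g_0)\le\Lambda(1+C\eta^r)^{2/r}=\Lambda+O(\eta^r),
\]
which is impossible for small $\eta$.

\smallskip
(b) Here $\theta<1$. By~\eqref{norms} and $\norm g_{p'}\le a_+^{1/p}$,
\begin{equation}\label{gap}
2(1-\theta)\Lambda\le2\Lambda-Q(g,g)=Q_\mu(g)-Q_\nu(g)\le a_+^{2/p}\,[\Psi_\mu-\Psi_\nu]_p.
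\end{equation}
The dilation $k_\lambda:=\lambda^{\frac{N-2}2}k(\sqrt\lambda\,\cdot)$ satisfies
$[k_\lambda]_p=\lambda^\kappa[k]_p$ with $\kappa=\frac{N-2}2-\frac Np$. In particular,
$[\Psi_\mu-\Psi_\nu]_p=\mu^\kappa[\Psi_1-\Psi_{\nu/\mu}]_p$. Fix $g_1$ with $Q_1(g_1)>0$. Testing
the quotient with $(g_1(\sqrt\mu\,\cdot),0)$ gives
$\Lambda\ge a_-^{2/p}\mu^\kappa Q_1(g_1)/\norm{g_1}_{p'}^2$. So~\eqref{gap} implies
\begin{equation}\label{far}
[\Psi_1-\Psi_{\nu/\mu}]_p\ge c>0,\qquad c=c(N,p,a_\pm,b_-).
\end{equation}
However, for every $k\in C_c(\R^N)$,
\[
[\Psi_1-\Psi_\lambda]_p\le(1+\lambda^\kappa)[\Psi_1-k]_p+\norm{k-k_\lambda}_{p/2}.
\]
By Lemma~\ref{approx}, the left-hand side tends to $0$ as $\lambda\to1$. Hence~\eqref{far}
fails when $\nu/\mu$ is close enough to $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Let $w\in X$ be fully nontrivial and $m_i:=\norm{w_i}_a>0$. By duality there is
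$z=(z_1,z_2)\in L^p(\R^N;\R^2)$ with $\norm{a^{1/p}z_i}_p=m_i$ and $\int z_iw_i\dx=m_i^2$.
Using~\eqref{dual} and the inequalities of H\"older and Cauchy--Schwarz, we find
\begin{equation}\label{split}
m_1^2+m_2^2\le\norm w\Big(\int_{\R^N}pf(x,z)\dx\Big)^{1/p}
\le\norm w\Big(m_1^p+2b_+(m_1m_2)^{\frac p2}+m_2^p\Big)^{1/p}.
\end{equation}
In the appendix we show that
\begin{equation}\label{elem}
m_1^p+2b_*(m_1m_2)^{\frac p2}+m_2^p\le(m_1^2+m_2^2)^{\frac p2}\qquad\text{for }p\ge4.
\end{equation}
Since $b_+<b_*$, it follows that $m_1^2+m_2^2<\norm w^2$. Thus
\[
Q(w)=Q(w_1,0)+Q(0,w_2)\le\Lambda(m_1^2+m_2^2)<\Lambda\norm w^2,
\]
and $w$ is not extremal.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C1}}]
Theorems~\ref{T1}--\ref{T3} leave two cases. If $p<4$ and $b=0$, the last proof applies
with~\eqref{elem} replaced by $m_1^p+m_2^p<(m_1^2+m_2^2)^{p/2}$, so all extremals are
semitrivial.

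Now let $p\ge4$ and $b=b_*$. By \eqref{norms}, \eqref{split} and \eqref{elem}, we have
$\norm{w_1}_a^2+\norm{w_2}_a^2\le\norm w^2$ for all $w\in X$. Hence any nonzero component $g$ of
an extremal satisfies $Q_\mu(g)=\Lambda\norm g_a^2$. Since $\theta=1$ in~\eqref{norms}, both
$(g,0)$ and $(g,g)$ are extremal.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{convex}}
We fix $x$ and may assume $a(x)=1$. The function $f$ is $C^1$ because $p>2$. At a point with
$st\ne0$, put $S=|s|^{p/2}$ and $T=|t|^{p/2}$. Then
\[
s^2f_{ss}=(p-1)S^2+b\big(\tfrac p2-1\big)ST,\qquad st\,f_{st}=b\,\tfrac p2\,ST,
\]
and symmetrically for $t^2f_{tt}$. So the Hessian form, evaluated at the vector
$(s\xi,t\eta)$, equals
\[
(p-1-b)(S^2\xi^2+T^2\eta^2)+b(S\xi+T\eta)^2+b\big(\tfrac p2-1\big)ST(\xi+\eta)^2.
\]
For $0\le b\le p-1$, this is positive definite whenever $S\ne T$. On a line that misses the
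origin, $f$ is therefore $C^1$ with positive second derivative at all but finitely many points.
On a line through the origin, it is a positive multiple of $|(s,t)|^p$. In both cases the
restriction is strictly convex.\qed

\subsection{Proof of inequality~\eqref{elem}}
Let $\ell=\frac p2\ge2$, $A=m_1^2$ and $B=m_2^2$. Then
\[
(A+B)^\ell-A^\ell-B^\ell
=\ell(\ell-1)AB\int_0^1\!\!\int_0^1(sA+tB)^{\ell-2}\,\mathrm ds\,\mathrm dt.
\]
We average the integrand with its image under $s\leftrightarrow t$ and use the
arithmetic--geometric mean inequality together with $(sA+tB)(tA+sB)\ge(s+t)^2AB$. This bounds
the right-hand side from below by
\[
\ell(\ell-1)(AB)^{\ell/2}\int_0^1\!\!\int_0^1(s+t)^{\ell-2}\,\mathrm ds\,\mathrm dt
=(2^\ell-2)(AB)^{\ell/2}.
\]
Since $2^\ell-2=2b_*$, this is~\eqref{elem}.\qed

\end{document}
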